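\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
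\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title{Cremona equivalence of divisors is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birational reduced subschemes of $\p^r$ of codimension at least two are equivalent under a product of linear and de Jonqui\`eres maps. We prove that divisors behave in the opposite way. For $r\geq 3$ the Cremona equivalence class of every hypersurface splits into continuum many classes under such products, even if all Cremona maps of bounded degree are allowed as further factors. In particular there are wild hyperplanes: hypersurfaces that are Cremona equivalent to a hyperplane, but not by any such product. This is the birational counterpart, in every dimension, of the strong Nagata conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Two reduced subschemes of $\p^r$ are Cremona equivalent if an element of the Cremona group $Cr_r$ carries one birationally onto the other. In the plane the classical study of this relation rests on the Noether--Castelnuovo Theorem. Every equivalence is a chain of quadratic maps, so a curve can be simplified one elementary step at a time.

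For $r\geq 3$ the group has no such generators. Hudson and Pan showed that maps of bounded degree do not generate it, \cite{Pa99}. Blanc, Lamy and Zimmermann showed that linear and de Jonqui\`eres maps do not generate it either, \cite[Theorem C]{BLZ21}. Yet these obstacles seemed not to affect Cremona equivalence. In codimension at least two, birational varieties are always Cremona equivalent, \cite{MP09} \cite{CCMRZ16}. Mella extended this to reduced schemes in \cite{Me22}, and he pointed out that linear and de Jonqui\`eres maps realize all these equivalences. So the full group is never needed in that range.

Divisors are the remaining case, and there the first problem is to understand the class of a hyperplane. There is a criterion in $\p^3$ in terms of thresholds, \cite{MP12}. Rational quartic surfaces are equivalent to a plane, \cite{Me20}, while negative log Kodaira dimension does not guarantee this for an arbitrary rational surface, \cite{Me25}. Any step by step approach depends on the following question.

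\medskip
{\it Question}: Can two Cremona equivalent hypersurfaces be joined by a chain of de Jonqui\`eres maps and maps of uniformly bounded degree? Is this true at least when one of them is a hyperplane?
\medskip

The answer is negative in every dimension $r\geq3$ and in every equivalence class. For a subgroup $G\subset Cr_r$, call two schemes \emph{$G$-equivalent} if an element of $G$ is a Cremona equivalence between them.

\begin{theorem}\label{th:main}
Let $r\geq 3$ and $d\geq 1$. Let $G\subset Cr_r$ be generated by
\begin{itemize}
\item[-] the linear maps and the de Jonqui\`eres maps,
\item[-] the maps preserving the family of planes through a line,
\item[-] all Cremona maps of degree at most $d$,
\item[-] any further set of fewer than continuum many Cremona maps.
\end{itemize}
Then the Cremona equivalence class of every reduced scheme $X\subset\p^r$ of dimension $r-1$ splits into continuum many $G$-equivalence classes.

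Moreover there is an involution $\varphi\in Cr_r$ such that, for a general hyperplane $H$, the hypersurface $\varphi(H)$ is not $G$-equivalent to a hyperplane.
\end{theorem}

Together with \cite{Me22} this gives a dichotomy. For $r\geq3$, linear and de Jonqui\`eres maps account for the whole Cremona class of a reduced scheme $X\subsetneq\p^r$ if and only if $X$ has no divisorial component. As an application, we find hypersurfaces equivalent to a hyperplane whose degree stays above any prescribed bound under the whole group $G$, see Corollary~\ref{cor:degree}.

There is a parallel with polynomial rings. Shestakov and Umirbaev proved that $\C[x,y,z]$ has wild automorphisms, \cite{SU04}. The strong Nagata conjecture, proved by Umirbaev and Yu in \cite{UY04}, says that it even has coordinates that belong to no tame automorphism. Theorem C of \cite{BLZ21} is the birational version of the first statement, and Theorem~\ref{th:main} is that of the second.

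The quotients of $Cr_r$ found in \cite{BLZ21} cannot detect a wild hyperplane. Indeed the normal subgroup generated by the linear maps is already transitive on the class of a hyperplane, see Example~\ref{exa:normal}. We therefore use an invariant attached to one fibration in conics, rather than to its conjugacy class.

The construction owes much to \cite{BLZ21}. From there come the idea of counting elementary transformations of a conic bundle along centers of large gonality, the use of Birkar's boundedness theorem and of uniruledness to isolate them, and their realization by fiberwise involutions. Following a birational map along the boundary of the pseudoeffective cone is the method of \cite{HM13} and \cite{Ka13}. The new point is to give the hypersurface a variable weight, and to define the count on the resulting convex set of log pairs. At weight zero the count vanishes on $G$. At a suitable positive weight it vanishes on maps that keep the degree of the hypersurface small. Convexity compares the two. No factorization into Sarkisov links is used, so it does no harm that the models involved need not be terminal.

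In Section~\ref{sec:basics} we fix the groups and construct a conic bundle together with its involutions. In Section~\ref{sec:walls} we define the count. The theorem and its application are proved in Section~\ref{sec:proof}.

\section{Basics on de Jonqui\`eres maps and conic bundles}\label{sec:basics}

The ground field is $\C$, and $r\geq3$. Set $\K=\C(\p^r)$. A \emph{model} of a function field is a normal projective variety with that function field. A \emph{divisor over} $\p^r$ is a prime divisor on some model of $\K$, identified with its valuation. The group $Cr_r$ acts on these divisors, on the subfields of $\K$, and on linear systems without fixed components. The system of hyperplanes is denoted by $\cH$.

A Cremona equivalence between reduced schemes is required to be a local isomorphism at all their generic points. We often use that $\gon(C)\leq\gon(C')$ when a curve $C'$ dominates a curve $C$.

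\begin{definition}\label{def:G}
A \emph{de Jonqui\`eres map} is a Cremona map preserving the family of lines through a point. It may act on this family by any birational map.

Let $k\subset\C$ be a subfield and $n\geq0$ an integer. The group $G(k,n)$ is generated by the linear maps, the de Jonqui\`eres maps, the maps preserving the family of planes through a line, and all Cremona maps whose coefficients lie in some extension of $k$ of transcendence degree at most $n$.
\end{definition}

The group of Theorem~\ref{th:main} lies in some $G(k,n)$ with $|k|<|\C|$. Take for $k$ the field generated by the coefficients of the extra maps, and $n=(r+1)\binom{r+d}{r}$.

\begin{example}[Quotients do not see hyperplanes]\label{exa:normal}
Let $E_x$ be the exceptional divisor of the blow up of a point $x\in\p^r$. The map $(x_1,x_1x_2,\ldots,x_1x_r)$ shows that $E_x$ lies in the $Cr_r$-orbit of a hyperplane. Given $\psi\in Cr_r$, pick a point $y$ where $\psi$ is a local isomorphism, and linear maps $a,b$ with $a(x)=y$ and $b(\psi(y))=x$. Then $b\psi a\psi^{-1}$ sends $\psi(E_x)$ to $E_x$. So the normal subgroup generated by the linear maps is transitive on this orbit.
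\end{example}

We need a fibration in conics that is incompatible with projections from points and lines. A classical one will do.

\begin{con}[The quintic conic bundle]\label{con:quintic}
For general quadratic forms $q_0,q_1,q_2$ in $x_0,\ldots,x_3$, let
$$Y_0=(u_0x_0+u_1x_1+u_2x_2=u_0q_0+u_1q_1+u_2q_2=0)\subset\p^2\times\p^3.$$
This is a smooth threefold, and its projection to $\p^3$ is birational.

The projection to $\p^2$ is a conic bundle. It is defined by an $\mathcal O(1)$-valued quadratic form on the bundle $\ker(\mathcal O^4\to\mathcal O(1))$ given by the first equation. As the $q_i$ vary, these forms generate the bundle of all such forms. By Bertini's Theorem the discriminant $\Delta\subset\p^2$ is a smooth curve, of degree $2+3=5$, and every singular fiber is a pair of distinct lines. In particular $\gon(\Delta)=4$.

By the Lefschetz Theorem the two hyperplane classes generate $\mathrm{Pic}(Y_0)$. So every divisor has even degree on the fibers, and the generic conic has no rational point. The same holds for
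$$\pi:Y=Y_0\times\p^{r-3}\longrightarrow B=\p^2\times\p^{r-3}.$$

Fix a birational map $Y\rat\p^r$, and let $L=\C(B)\subset\K$. We can make the degree in $\p^r$ of a general fiber of $\pi$ as large as we wish, because a quadratic Cremona map in general position doubles it.
\end{con}

\begin{lemma}\label{lem:nosub}
There is no subfield $R\subset L$, purely transcendental over $\C$, such that $\K$ is purely transcendental over $R$ of degree one or two.
\end{lemma}

\begin{proof}
Let $\alpha\in\Br(L)$ be the class of the generic conic. It is nonzero, and it vanishes in $\Br(\K)$. For $R$ as in the statement the map $\Br(R)\to\Br(\K)$ is injective. So it is enough to show that $\alpha$ comes from $\Br(R)$. In degree one this is clear, since then $R=L$.

In degree two $L=R(t)$, by L\"uroth's Theorem. Take a relatively minimal conic bundle over $\p^1_R$ with function field $\K$. Its singular fibers lie over the closed points where $\alpha$ ramifies. The surface is $R$-rational, so by Iskovskikh's criterion it has at most three geometric singular fibers, \cite[\S4]{Is96}.

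Let $\nu$ be such a closed point. View it as a valuation of $L$, and consider its center on $\p^2$. The center lies in $\Delta$, for otherwise the conic has smooth reduction. It is not a closed point of $\Delta$, for otherwise a smooth point of the fiber lifts, by Hensel's Lemma, to a point of the conic over the completion of $L$. Hence the center is $\Delta$, and $\C(\Delta)\subset R(\nu)$.

Thus a model of $R(\nu)$ dominates $\Delta$ and has a dominant map of degree at most $3$ to $\p^{r-2}$. The preimage of a general line gives $\gon(\Delta)\leq3$, which is false. So $\alpha$ is unramified on $\p^1_R$, and therefore it comes from $\Br(R)$.
\end{proof}

\begin{con}[The involution attached to a curve]\label{con:inv}
Let $C$ be a smooth projective curve. Let $O\subset\A^r\subset\p^r$ be a dense open set that is identified with an open set of $Y$ and meets only smooth fibers of $\pi$.

Embed an affine open subset of $C^{r-2}$ in an affine space, and map it to $\A^r$ by a general affine linear map $f$. The values of such maps at two distinct points can be chosen freely, and $O\times_BO$ has codimension $r-1$ in $O\times O$. Hence the pairs of distinct points identified by $\pi\circ f$ form a set of dimension at most
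$$2(r-2)-(r-1)=r-3.$$
We obtain a subvariety $Z\subset O$, birational to $C^{r-2}$, that $\pi$ maps birationally onto a prime divisor $\Gamma\subset B$.

Let $E$ be the prime divisor of $Y$ that dominates $\Gamma$. It meets $O$, so it is a hypersurface of $\p^r$. It is birational over $\Gamma$ to $\Gamma\times\p^1$, since $Z$ is a rational section.

Over $\mathcal O_{B,\Gamma}$ the conic has equation $\beta(x,x)=0$, with $\beta$ a nondegenerate symmetric form of rank three. The section $Z$ gives an isotropic vector over the residue field. Lift it to a vector $v$ with $\beta(v,v)\neq0$. The reflection
$$\varphi:[x]\longmapsto[\beta(v,v)x-2\beta(x,v)v]$$
is a birational involution of $Y$ over $B$, and we view it in $Cr_r$. It contracts $E$ onto $Z$. So the divisor $\varphi(E)$ over $\p^r$ is not a hypersurface of $\p^r$.
\end{con}

\section{Walls: definition and first properties}\label{sec:walls}

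\begin{definition}
A \emph{polarization} is a formal sum $M=\sum a_i\cM_i$, where the $\cM_i$ are linear systems on $\p^r$ without fixed components and $a_i\in\R_{\geq0}$. We require the class of $M$ to be big on a smooth model where all the $\cM_i$ are free.
\end{definition}

\begin{con}\label{con:geo}
Let $\Sigma$ be the convex hull of finitely many polarizations, and let $S$ be a divisor over $\p^r$. Choose a smooth model $W$ on which the systems involved are free and $S$ is a smooth divisor. Fix $c_0\in[0,\frac12]$ such that $K_W+c_0S$ is not pseudoeffective, and set
$$\Pi=[0,c_0]\times\Sigma.$$
We write $M$ for the point $(0,M)$. At such points $S$ plays no role.

For $p=(c,M)\in\Pi$, let $\tau(p)>0$ be the least number such that
$$D(p)=K_W+cS+\tau(p)M$$
is pseudoeffective. Then $D(p)$ is not big. The function $\tau$ is continuous, because $M$ is big and the pseudoeffective cone is closed.

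Represent each $\cM_i$ by $\frac1m$ times a general member of $|m\cM_i|$, with $m\gg0$. This gives boundaries
$$\Theta(p)\sim_\R cS+\tau(p)M$$
that depend continuously on $p$. They are big, have simple normal crossing support, and have coefficients at most $\frac12$. So $(W,\Theta(p))$ is $\frac12$-lc, that is, all its log discrepancies are at least $\frac12$.

We apply finiteness of models and the base point free theorem, \cite[Corollaries 1.1.5 and 3.9.2]{BCHM10}. The ample summand required there is obtained locally from the bigness of $\Theta(p)$, and $\Pi$ is compact. We get finitely many polytopes $\cP_j$ of boundaries, whose union contains every $\Theta(p)$, and birational contractions $W\rat X_j$ to $\Q$-factorial models, with the following property. For $\Theta\in\cP_j$, with push forward $\Theta_j$, the divisor $K_{X_j}+\Theta_j$ is semiample, and on a common resolution
\begin{equation}\label{eq:zar}
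a^*(K_W+\Theta)=b^*(K_{X_j}+\Theta_j)+N,
\end{equation}
with $N$ effective and exceptional over $X_j$.

Take $\Theta=\Theta(p)$. Let $X_j\to T$ be the contraction defined by $K_{X_j}+\Theta_j$, and put
$$I(p)=\C(T)\subset\K.$$
This field is algebraically closed in $\K$ and has transcendence degree at most $r-1$. For a divisor $E$ over $\p^r$, choose $W$ on which $E$ appears, and put
$$\chi_E(p)=\begin{cases}1&\text{if $E$ is not a component of $N$,}\\0&\text{if it is.}\end{cases}$$

Formula \eqref{eq:zar} is the Nakayama--Zariski decomposition of $a^*D(p)$, and $T$ is the ample model of $D(p)$. So $I$ and $\chi_E$ depend neither on $j$ nor on the chosen members. They do not depend on $W$ either. Indeed $(W,cS)$ is terminal, so on a higher model $D(p)$ is replaced by its pull back plus an exceptional divisor, in which every exceptional prime divisor has positive coefficient. This also shows that $\chi_E\equiv0$ if $E$ is exceptional over $W$. The whole construction is $Cr_r$-equivariant.
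\end{con}

\begin{example}\label{exa:pr}
Let $S\subset\p^r$ be a hypersurface, and let $c\deg S\leq\frac12$. Then $K_W+cS$ is not pseudoeffective. The pair $(\p^r,cS)$ is terminal, since $cS$ has multiplicity less than one everywhere. Hence $D(c,\cH)$ is equivalent to an effective divisor whose components are exactly the divisors exceptional over $\p^r$. So $I(c,\cH)=\C$, and $\chi_E(c,\cH)=1$ if and only if $E$ is a hypersurface of $\p^r$.
\end{example}

We call $E$ \emph{critical} for a subset of $\Pi$ if $\chi_E$ is not constant on it.

\begin{lemma}\label{lem:basic}
In the above notation:
\begin{itemize}
\item[(a)] the set $\{\chi_E=1\}$ is closed, and only finitely many $E$ are critical for $\Pi$;
\item[(b)] $I(p)\subset I(q)$ for all $q$ near $p$;
\item[(c)] if $I(c,M)$ has transcendence degree $r-1$, and $S$ dominates $T$ with degree $m$, then $cm<2$.
\end{itemize}
\end{lemma}

\begin{proof}
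The coefficient of $E$ in $N$ is an affine function on each $\cP_j$, so it is continuous in $p$. A critical divisor appears on $W$ and is contracted by one of the maps $W\rat X_j$. This gives (a).

If $q$ is near $p$, every $\cP_j$ containing $\Theta(q)$ contains both $\Theta(p)$ and $2\Theta(q)-\Theta(p)$. So on $X_j$ the divisor $2D(q)$ is the sum of $D(p)$ and another semiample divisor. The curves contracted by $D(q)$ are therefore contracted by $D(p)$. This gives (b).

The map $X_j\rat W$ is an open embedding outside a subset of codimension two. In case (c) a general fiber $\ell$ of $X_j\to T$ misses this subset. Hence
$$0=D(p)\cdot\ell=K_W\cdot\ell+cm+\tau(p)M\cdot\ell>-2+cm.\qedhere$$
\end{proof}

Adding a large multiple of a fibration forces that fibration to appear in $I$.

\begin{lemma}\label{lem:far}
Let $R\subset\K$ be the function field of the base of a fibration with rational general fibers of positive dimension. Let $\cN,\cN'$ be linear systems, each defining a map whose image has function field $R$. Let $M,M'$ be polarizations. Then, for $t\gg0$, we have $R\subset I(p)$ for every $p$ in the segment $[M+t\cN,M'+t\cN']$.
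\end{lemma}

\begin{proof}
Choose $W$ with a morphism $f:W\to V$ to a smooth model of $R$ on which $\cN$ and $\cN'$ are free. Let $A$ be very ample on $V$. For $u\in[0,1]$ put $M_u=(1-u)M+uM'$, and define $N_u$ in the same way from $\cN,\cN'$. The classes $N_u$ are big on $V$.

Let $\theta_u$ be the least number such that $K_W+\theta_uM_u$ is pseudoeffective over $V$. Intersecting with a covering family of rational curves in the fibers shows that the $\theta_u$ have a positive lower bound. By \cite[Theorem 1.2]{BCHM10}, $K_W+\theta_uM_u$ has a minimal model over $V$. On this model it becomes nef after adding $2rA$, because extremal rays have length at most $2r$, \cite{Kaw91}. So $K_W+\theta_uM_u+2rf^*A$ is pseudoeffective.

For $t$ large, independently of $u$, the class $\theta_utN_u-(2r+1)A$ is big. Put $p=M_u+tN_u$. Then $\tau(p)\leq\theta_u$, and restriction to the generic fiber gives equality. Hence $D(p)-f^*A$ is pseudoeffective.

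Let $\ell$ be a general complete intersection curve in a general fiber of $X_j\to T$. It lifts isomorphically to $W$, moves in a covering family, and satisfies $D(p)\cdot\ell=0$. So $f^*A\cdot\ell=0$. Therefore $f$ is constant on the general fibers of $X_j\to T$, which means $R\subset I(p)$.
\end{proof}

Next we bound the divisors that can be contracted inside such fibers. We use two theorems of Birkar. Fix a dimension and $\epsilon>0$.
\begin{itemize}
\item[-] The projective varieties $F$ that carry a big boundary $\Theta$, with $(F,\Theta)$ $\epsilon$-lc and $K_F+\Theta\sim_\R0$, form a bounded family, \cite[Corollary 1.2]{Bi21}.
\item[-] There is an $m$ such that $|-mK_F|$ is birational for every $\epsilon$-lc Fano variety $F$, \cite[Theorem 1.2]{Bi19}.
\end{itemize}

\begin{lemma}\label{lem:bound}
There is a constant $b_r\geq2$ with the following property. Let $\mu:F\to F'$ be a birational morphism of normal projective $\Q$-Gorenstein varieties of dimension $d$, with $2\leq d\leq r$. Assume that each of them carries a big boundary $\Theta$ making it $\frac12$-lc, with $K+\Theta\sim_\R0$. Then the reduced exceptional divisor of $\mu$ has degree at most $b_r$ in some projective embedding of $F$.
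\end{lemma}

\begin{proof}
There are very ample divisors $H$ on $F$ and $H'$ on $F'$ with $H^d,H'^d\leq v$, where $v$ depends only on $r$.

The log canonical model of $(F,(1+\epsilon)\Theta)$, for small $\epsilon>0$, is the ample model of the big divisor $-K_F$. It is a Fano variety. It is $\frac12$-lc, because the map to it is crepant for $K_F+\Theta$. So, after enlarging $v$, we also have $\vol(-K_F)\geq1/v$.

The ramification formula for a finite projection to $\p^d$ shows that $K_F+(d+1)H$ and $K_{F'}+(d+1)H'$ are effective. Let $P\in|H|$ be general. For $j\geq0$ and $m$ divisible enough,
$$h^0\big(P,(-mK_F-jH)_{|P}\big)\leq h^0\big(P,m(d+1)H_{|P}\big).$$
The restriction sequences then give, for rational $\eta>0$,
$$\vol(-K_F-\eta H)\geq\frac1v-\eta\,d(d+1)^{d-1}v.$$
So $-K_F-\eta H$ is big for some $\eta>0$ depending only on $r$.

Put $s_i=H^i\cdot(\mu^*H')^{d-i}$. Then $s_0\geq1$, and
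$$\eta s_1\leq-K_F\cdot(\mu^*H')^{d-1}=-K_{F'}\cdot H'^{d-1}\leq(d+1)v.$$
The sequence $s_i$ is log concave, by the Khovanskii--Teissier inequalities. Hence $s_{d-1}\leq s_1^{d-1}$ is bounded.

Every $\mu$-exceptional divisor lies in the ramification divisor of $F\to F'\to\p^d$. The latter has class $K_F+(d+1)\mu^*H'$. Since $-K_F$ is big, its degree with respect to $H$ is at most $(d+1)s_{d-1}$.
\end{proof}

\begin{definition}\label{def:wall}
Let $C$ be a curve with $\gon(C)>b_r$. A \emph{wall} of type $C$ is a pair $w=(\Lambda,E)$ such that:
\begin{itemize}
\item[-] $\Lambda$ is a subfield of transcendence degree $r-1$, algebraically closed in $\K$;
\item[-] $E$ is a divisor over $\p^r$ whose center on some model of $\Lambda$ is a divisor $\Gamma$;
\item[-] $\Gamma$ is birational to $C^{r-2}$, and $E$ is birational over $\Gamma$ to $\Gamma\times\p^1$.
\end{itemize}
\end{definition}

We want to count the jumps of $\chi_E$ along a path, keeping only those that occur where $I=\Lambda$. The next result says that this count depends only on the end points.

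\begin{proposition}\label{prop:h}
Let $w=(\Lambda,E)$ be a wall, and let $U=\{p\in\Pi\mid I(p)=\Lambda\}$. Then $U$ is open, and there is a function $h:\Pi\to\Z$ such that
\begin{itemize}
\item[$(*)$] $h-\chi_E$ is locally constant on $U$, and $h$ is constant in a neighborhood of every point outside $U$.
\end{itemize}
\end{proposition}

\begin{proof}
The set $U$ is open by Lemma~\ref{lem:basic}(b), since $\Lambda\subset I(q)$ forces $\Lambda=I(q)$. Let $J$ be the boundary in $\Pi$ of the closed set $\{\chi_E=1\}$.

\begin{claim}
The set $J\cap U$ is closed in $\Pi$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $p$ be in its closure. Then $p\in J$, and $I(p)\subset\Lambda$ by Lemma~\ref{lem:basic}(b). Suppose that $I(p)=\C(T)$ differs from $\Lambda$. Then $\dim T\leq r-2$.

Take $W$ on which $E$ appears. There are points with $\chi_E=0$ arbitrarily near $p$. So there is a $j$ such that $\Theta(p)\in\cP_j$ and $W\rat X_j$ contracts $E$. On the other hand $\chi_E(p)=1$. By \eqref{eq:zar}, the divisor $E$ has the same log discrepancy for $(X_j,\Theta_j)$ as for $(W,\Theta(p))$, and this is at most one. Again by \eqref{eq:zar}, the pair $(X_j,\Theta_j)$ is $\frac12$-lc.

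By \cite[Corollary 1.4.3]{BCHM10} there is a $\Q$-factorial model $\tilde X\to X_j$ whose only exceptional divisor is $E$. The map $W\rat\tilde X$ is a birational contraction. The push forward of $\Theta(p)$ to $\tilde X$ is big, and it is the crepant pull back of $\Theta_j$. So the induced morphism $F\to F'$ between general fibers over $T$ satisfies the assumptions of Lemma~\ref{lem:bound}, with $d=r-\dim T\geq2$. Moreover $F$ is of Fano type, hence rationally connected, \cite{Zh06}. There are three cases.

\emph{$E$ does not dominate $T$.} Take a smooth model $V$ of $\Lambda$ on which $\Gamma$ is a divisor and $V\to T$ is a morphism. Its general fibers have positive dimension and are dominated by the varieties $F$. So they are covered by rational curves, and by specialization all fibers are. Since $\Gamma$ does not dominate $T$, it is a component of the preimage of its image. A rational curve in a fiber through a general point of $\Gamma$ therefore lies in $\Gamma$. This is impossible, as $C^{r-2}$ is not uniruled.

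\emph{$E$ dominates $T$ and $d\geq3$.} The divisor $E\cap F$ is exceptional for $F\to F'$, so it has degree at most $b_r$. Its components have dimension at least two and pass through general points of $E$. The map $E\rat C^{r-2}$ has one dimensional general fibers, so it is not constant on these components. A general curve section of one of them dominates $C$ and has gonality at most $b_r$. This contradicts $\gon(C)>b_r$.

\emph{$E$ dominates $T$ and $d=2$.} Now $\Gamma\rat T$ is generically finite. Its degree is the number of components of $E\cap F$, so it is at most $b_r$. The variety $T$ is unirational of positive dimension. The preimage of a general member of a covering family of rational curves on $T$ contains a curve of gonality at most $b_r$ that dominates $C$. This is the same contradiction.
\end{proof}

The open sets $U$ and $U'=\Pi\setminus(J\cap U)$ cover $\Pi$, and $\chi_E$ is locally constant on $U\cap U'$. Since $\Pi$ is convex, $H^1(\Pi,\Z)=0$. By the Mayer--Vietoris sequence there are locally constant integer functions $\xi$ on $U$ and $\xi'$ on $U'$ with $\chi_E=\xi'-\xi$ on $U\cap U'$. Put $h=\chi_E+\xi$ on $U$ and $h=\xi'$ on $U'$.
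\end{proof}

Property $(*)$ passes to every convex subset of $\Pi$, and there it determines $h$ up to a constant. So the \emph{crossing number}
$$\delta_w(p,q)=h(q)-h(p)$$
depends only on the segment $[p,q]$, and not on $\Sigma$. For $s\in Cr_r$ it satisfies
$$\delta_w(p,q)+\delta_w(q,q')=\delta_w(p,q'),\qquad\delta_{sw}(sp,sq)=\delta_w(p,q).$$
Uniqueness on a segment gives three rules for computing it.
\begin{itemize}
\item[(R1)] If $E$ is not critical for $[p,q]$, then $\delta_w(p,q)=0$.
\item[(R2)] If $I\neq\Lambda$ at every point of $[p,q]$, then $\delta_w(p,q)=0$.
\item[(R3)] If $I=\Lambda$ at every point of $[p,q]$, then $\delta_w(p,q)=\chi_E(q)-\chi_E(p)$.
\end{itemize}

\section{Cremona equivalence for divisors}\label{sec:proof}

We begin with the link between crossing numbers and hypersurfaces. It is the only place where a positive weight $c$ is used.

\begin{proposition}\label{prop:key}
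Let $w=(\Lambda,E)$ be a wall, $S$ a divisor over $\p^r$, and $s,s'\in Cr_r$. Assume that $s^{-1}(S)$ and $s'^{-1}(S)$ are hypersurfaces of degree at most $e$, and that $S$ dominates a model of $\Lambda$ with degree at least $4e$. Then
$$\delta_w(s\cH,s'\cH)=0.$$
\end{proposition}

\begin{proof}
By Example~\ref{exa:pr} we may take $c_0=1/(2e)$ in Construction~\ref{con:geo}. Consider the broken line with vertices
$$(0,s\cH),\qquad(c_0,s\cH),\qquad(c_0,s'\cH),\qquad(0,s'\cH).$$
On the first and last segments $I=\C$, by the same example. On the middle one $I\neq\Lambda$ by Lemma~\ref{lem:basic}(c), because $4ec_0=2$. We conclude by (R2).
\end{proof}

Now we fix the data of the proof. Let $X\subset\p^r$ be reduced of dimension $r-1$, and let $e$ be the largest degree of its divisorial components. Fix $n\geq0$ and a subfield $k\subset\C$ with $|k|<|\C|$.

In Construction~\ref{con:quintic}, arrange that the general fiber of $\pi$ has degree at least $4e$ in $\p^r$. Let $\cN_B$ be the pull back of a very ample system on $B$. Enlarge $k$ by finitely many elements, so that $\cN_B$ is defined over $k$.

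Choose a genus $g$ such that $3g-3>n$ and the general curve of genus $g$ has gonality greater than $b_r$. The transcendence degree of $\C$ over $k$ is the continuum. So there are continuum many pairwise nonisomorphic curves $C_\lambda$ whose moduli points are generic over $k$. Construction~\ref{con:inv} gives involutions $\varphi_\lambda$ and walls $w_\lambda=(L,E_\lambda)$ of type $C_\lambda$.

Note that the birational type of $C^{r-2}\times\p^1$ determines the genus $g$ curve $C$. Indeed a birational map to $C'^{r-2}\times\p^1$ gives a nonconstant map $C\to C'$, and this is an isomorphism since both curves have genus $g\geq2$.

\begin{lemma}\label{lem:generic}
Let $M,M'$ be polarizations whose linear systems are defined over an extension $k'$ of $k$ of transcendence degree at most $n$. Then no divisor birational to $C_\lambda^{r-2}\times\p^1$ is critical for $[M,M']$.
\end{lemma}

\begin{proof}
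The group $\Aut(\C/k')$ acts on the divisors over $\p^r$, and it fixes the given linear systems. Construction~\ref{con:geo} is compatible with automorphisms of the ground field. So this group permutes the finitely many critical divisors. If one of them were birational to $C_\lambda^{r-2}\times\p^1$, the moduli point of $C_\lambda$ would have a finite orbit, and it would be algebraic over $k'$. But it has transcendence degree $3g-3>n$ over $k$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $w$ be in the $Cr_r$-orbit of some $w_\lambda$. Then $\delta_w(\cH,s\cH)=0$ for every $s\in G(k,n)$.
\end{lemma}

\begin{proof}
We have
$$\delta_w(\cH,ss'\cH)=\delta_w(\cH,s\cH)+\delta_{s^{-1}w}(\cH,s'\cH).$$
The generating set of Definition~\ref{def:G} is closed under inverses. So it is enough to treat the generators, for all $w=(\Lambda,E)$ in the orbit. A linear map fixes $\cH$. For a map defined over an extension of $k$ of transcendence degree at most $n$, apply Lemma~\ref{lem:generic} and (R1).

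Let $s$ preserve the lines through a point, or the planes through a line. After a linear conjugation this point or line is defined over $\Q$. Let $\cN$ be the system of hyperplanes through it, and let $R\subset\K$ be the field of the corresponding projection. Then $s(R)=R$. For $t\gg0$ consider the broken line with vertices
$$\cH,\qquad\cH+t\cN,\qquad s\cH+t\,s\cN,\qquad s\cH.$$

By Lemma~\ref{lem:generic}, neither $E$ nor $s^{-1}(E)$ is critical for the first segment. So the first and last segments contribute zero.

On the middle segment $R\subset I$, by Lemma~\ref{lem:far}. The field $\Lambda$ is a translate of $L$, so $R\not\subset\Lambda$ by Lemma~\ref{lem:nosub}. Hence this segment contributes zero by (R2).
\end{proof}

\begin{lemma}\label{lem:cross}
For every $\lambda$ we have $\delta_{w_\lambda}(\cH,\varphi_\lambda\cH)=-1$.
\end{lemma}

\begin{proof}
We drop the index $\lambda$. The involution $\varphi$ fixes $\cN_B$. For $t\gg0$ consider the broken line with vertices
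$$\cH,\qquad\cH+t\cN_B,\qquad\varphi\cH+t\cN_B,\qquad\varphi\cH.$$
By Lemma~\ref{lem:generic}, neither $E$ nor $\varphi(E)$ is critical for the first segment. So the first and last segments contribute zero. Recall that $E$ is a hypersurface of $\p^r$ and $\varphi(E)$ is not. Example~\ref{exa:pr} then gives
\begin{align*}
\chi_E(\cH+t\cN_B)&=\chi_E(\cH)=1,\\
\chi_E(\varphi\cH+t\cN_B)&=\chi_{\varphi(E)}(\cH+t\cN_B)=\chi_{\varphi(E)}(\cH)=0.
\end{align*}
On the middle segment $I=L$, by Lemma~\ref{lem:far}. We conclude by (R3).
\end{proof}

The following statement contains Theorem~\ref{th:main}.

\begin{theorem}\label{th:full}
For each $\lambda$ let $a_\lambda$ be a general linear map, and put $X_\lambda=\varphi_\lambda(a_\lambda X)$. Then $X_\lambda$ is Cremona equivalent to $X$, but it is not $G(k,n)$-equivalent to $X$. Each $G(k,n)$-equivalence class contains $X_\lambda$ for only finitely many $\lambda$.
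\end{theorem}

\begin{proof}
Since $a_\lambda$ is general, $\varphi_\lambda$ is a local isomorphism at the generic points of $a_\lambda X$. So $X_\lambda$ is Cremona equivalent to $X$.

Let $S_0$ be a divisorial component of $X$. By Kleiman's transversality theorem, $a_\lambda S_0$ meets a fixed general fiber of $\pi$ transversally in at least $4e$ points of $O$. Hence it dominates $B$ with degree at least $4e$. Since $\varphi_\lambda$ acts trivially on $B$, the same is true for the component
$$S=\varphi_\lambda(a_\lambda S_0)\subset X_\lambda.$$

Let $X'=\psi(aX)$, with $a$ linear and $\psi\in Cr_r$ a local isomorphism at the generic points of $aX$. Suppose that $s\in G(k,n)$ is a Cremona equivalence from $X'$ to $X_\lambda$. Then $\varphi_\lambda^{-1}(S)$ is a divisorial component of $a_\lambda X$, and $(s\psi)^{-1}(S)$ is one of $aX$. Both are hypersurfaces of degree at most $e$. Proposition~\ref{prop:key} gives
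$$\delta_{w_\lambda}(\varphi_\lambda\cH,s\psi\cH)=0.$$
By Lemmas~\ref{lem:cross} and~\ref{lem:G} we get
\begin{align*}
-1=\delta_{w_\lambda}(\cH,s\psi\cH)
&=\delta_{w_\lambda}(\cH,s\cH)+\delta_{s^{-1}w_\lambda}(\cH,\psi\cH)\\
&=\delta_{s^{-1}w_\lambda}(\cH,\psi\cH).
\end{align*}

This is impossible if $\psi$ is the identity. So $X_\lambda$ is not $G(k,n)$-equivalent to $X$.

For arbitrary $\psi$, rule (R1) shows that $s^{-1}(E_\lambda)$ is critical for $[\cH,\psi\cH]$. This segment has finitely many critical divisors, and the birational type of $E_\lambda$ determines $\lambda$. So $X'$ is $G(k,n)$-equivalent to $X_\lambda$ for only finitely many $\lambda$.
\end{proof}

\begin{remark}
The constant $b_r$ comes from Birkar's theorems and is not explicit. So the proof does not give the least degree of a wild plane in $\p^3$. For $r=3$ the group $G(k,n)$ contains all maps preserving the fibers of a linear projection to $\p^1$ or $\p^2$. For $r\geq4$ we do not treat projections with fibers of dimension at least three. The only missing step for these is an analogue of Lemma~\ref{lem:nosub}.
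\end{remark}

Finally we show that the maps of Theorem~\ref{th:main} cannot even reduce a Cremona class to a bounded family. Here the degree of a reduced scheme is the sum of the degrees of its components.

\begin{corollary}\label{cor:degree}
Let $G$ and $X$ be as in Theorem~\ref{th:main}; for instance $X$ may be a hyperplane. For every $m$ there is a scheme $X'$, Cremona equivalent to $X$, such that every scheme $G$-equivalent to $X'$ has degree greater than $m$.
\end{corollary}

\begin{proof}
Choose $k$ and $n$ such that $|k|<|\C|$, $G\subset G(k,n)$, and $X$ is defined over $k$. Reduced schemes of degree at most $m$ form a bounded family. After increasing $n$, each of them is defined over an algebraically closed extension $k'$ of $k$ of transcendence degree at most $n$.

If such a scheme is Cremona equivalent to $X$, then specializing the coefficients of an equivalence gives one defined over $k'$. So it is $G(k,n)$-equivalent to $X$. By Theorem~\ref{th:full} there is an $X'$ that is Cremona equivalent to $X$ but not $G(k,n)$-equivalent to it. This $X'$ has the required property.
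\end{proof}

\end{document}
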